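\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Peakon resolution for generalized Novikov equations]{Peakon resolution and a sharp stability criterion for generalized Novikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Novikov equation is the case $(k,b)=(2,3)$ of the family $m_t+u^km_x+bu^{k-1}u_xm=0$, $m=u-u_{xx}$, and the only member with $k\geq2$ that is known to be integrable. For every $k\geq 2$ we prove that peakons and ordered trains of peakons are orbitally stable in $H^1$, among solutions with non-negative momentum density, if and only if $b=k+1$. In that case we also treat large data: outside a region of sublinear length, every finite-energy solution with $m\geq0$ converges in $H^1$ to a sum of peakons. In particular, trains are asymptotically stable. The energy is the only conserved quantity that we use. Finally, for $b>k$ and $(k,b)\neq(2,3)$, we show that three peakons can collide inelastically, and that chains of such collisions amplify by an arbitrary factor every $W^{1,\sigma}$ norm, $1\leq\sigma<\infty$, other than the conserved energy.
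\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We study the family of equations
\begin{equation}\label{eq}
m_t+u^km_x+b\,u^{k-1}u_xm=0,\qquad m:=u-u_{xx},\qquad (t,x)\in\R^2,
\end{equation}
where $k$ is a positive integer and $b\in\R$ (see \cite{AnSiFr,GrHi,HiHo}). For $k=1$ this is the $b$-family, which contains the Camassa-Holm equation ($b=2$) and the Degasperis-Procesi equation ($b=3$). Our subject is the range $k\geq2$, which contains the Novikov equation $(k,b)=(2,3)$ \cite{No}. With $\varphi(x):=e^{-|x|}$, weak solutions are defined through the nonlocal form
\begin{equation}\label{weak}
u_t+u^ku_x=-\tfrac12\varphi'*\Big(\tfrac{b}{k+1}u^{k+1}+\tfrac{3k-b}{2}u^{k-1}u_x^2\Big)-\tfrac{(k-1)(b-k)}{4}\,\varphi*\big(u^{k-2}u_x^3\big).
\end{equation}
The equation is invariant under translations, under the inversion $u\mapsto u(-t,-x)$ and under the scaling $u\mapsto\lambda u(\lambda^kt,x)$.

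Every member of the family has the \emph{peakons} $p\,\varphi(x-p^kt)$ as solutions. More generally \cite{AnSiFr}, the \emph{multipeakon} $\sum_{i=1}^Np_i(t)\varphi(x-q_i(t))$, with $q_1<\dots<q_N$, solves \eqref{weak} if
\begin{equation}\label{ode}
\dot q_i=u_i^k,\qquad \dot p_i=-(b-k)\,p_iu_i^{k-1}v_i,
\end{equation}
where $u_i:=\sum_jp_je^{-|q_i-q_j|}$ and $v_i:=\sum_j\sgn(j-i)p_je^{-|q_i-q_j|}$. In this paper all amplitudes $p_i$ are positive.

The stability of these waves is well understood in the integrable cases. For the Camassa-Holm equation, orbital stability is due to Constantin and Strauss \cite{CoSt} for one peakon and to El Dika and Molinet \cite{ElMo} for trains. Molinet \cite{Mo} proved asymptotic stability when $m\geq0$, and Eckhardt and Teschl \cite{EcTe} obtained the resolution into peakons by inverse spectral theory. For the Novikov equation, multipeakons were computed in \cite{HoLuSz}, and the peakon was shown to be orbitally stable in \cite{LiLiQu} and asymptotically stable in \cite{Pa1,ChLiWaXu}. Our starting point is the work of Palacios \cite{Pa2}, who proved both kinds of stability for trains of Novikov peakons. All these stability proofs rest on two conserved quantities, the $H^1$ norm and a second functional of higher degree.

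Much less is known without integrability. When $k=1$ the total momentum $\int m$ is conserved. In that case Molinet \cite{Mo2} proved a rigidity theorem, and Chen and Qiao \cite{ChQi} have very recently proved that a single peakon is orbitally stable in $H^1\cap L^1$ for $b>1$ and $m\geq0$. When $k\geq2$, the total momentum is conserved only for $b=k$ and the $H^1$ norm only for $b=k+1$ \cite{AnSiFr}, and no substitute for the second functional is known. For $k=2$, Deng and Lafortune \cite{DeLa} found that peakons are linearly stable in $H^1$ only when $b=3$. To our knowledge, nonlinear orbital stability has not been decided for any equation \eqref{eq} with $k\geq2$ other than Novikov's. We decide it for all of them, and in the stable case we describe solutions of arbitrary size.

\subsection{Initial data space}
We work in the cone
\[
X_+:=\{u\in H^1(\R):\ u-u_{xx}\geq0\ \hbox{in the sense of distributions}\}.
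\]
It contains the class $Y_+$ of \cite{Mo,Pa2}, in which the measure $u-u_{xx}$ is also required to be finite. When $b=k+1$, a \emph{solution} will mean a continuous function $u\in L^\infty(\R,H^1(\R))$ that satisfies \eqref{weak} in the sense of distributions and has $u(t)\in X_+$ for all $t$. Every $u_0\in X_+$ is the initial value of a solution (Section \ref{s_compact}). Our results apply to all solutions, so uniqueness plays no role.

\subsection{Main results}
From now on $k\geq2$. Trains are numbered starting from the fastest peakon.

\subsubsection{Orbital stability}

\begin{thm}[Orbital stability of a train of peakons]\label{T1}
Let $b=k+1$, $n\geq1$ and $P_1>\dots>P_n>0$. For every $\gamma>0$ there exist $\varepsilon,D>0$ with the following property. If a solution $u$ satisfies
\begin{equation}\label{init}
\Big\|u(0)-\sum_{i=1}^nP_i\varphi(\cdot-z_i)\Big\|_{H^1}\leq\varepsilon,\qquad z_i-z_{i+1}\geq D,
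\end{equation}
then there are $C^1$ functions $X_1,\dots,X_n$ such that, for all $t\geq0$,
\begin{equation}\label{orb}
\Big\|u(t)-\sum_{i=1}^nP_i\varphi(\cdot-X_i(t))\Big\|_{H^1}\leq\gamma,\qquad|\dot X_i(t)-P_i^k|\leq\gamma .
\end{equation}
\end{thm}

\subsubsection{Resolution into peakons and asymptotic stability}
Our main theorem has the same type of conclusion as the asymptotic stability theorem of \cite{Pa2}, but it requires neither integrability nor closeness to a train. For $\beta>0$ and $z\in\R$ we write $\mathcal A_t:=(-\infty,z)\cup(\beta t,+\infty)$.

\begin{thm}[Peakon resolution]\label{T2}
Let $b=k+1$ and let $u$ be any solution. There exist $N\in\{0,1,\dots,\infty\}$, $N$ amplitudes $p_1\geq p_2\geq\dots>0$ with $2\sum p_i^2\leq\|u(0)\|_{H^1}^2$, and $C^1$ functions $x_i$ such that, as $t\to+\infty$,
\begin{equation}\label{res1}
\dot x_i(t)\to p_i^k,\qquad x_i(t)-x_{i+1}(t)\to+\infty,\qquad u(t,\cdot+x_i(t))\wto p_i\varphi\ \hbox{ in }H^1 .
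\end{equation}
Moreover, for every $\beta>0$ and $z\in\R$,
\begin{equation}\label{res2}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{i:\ p_i^k\geq\beta}p_i\varphi(\cdot-x_i(t))\Big\|_{H^1(\mathcal A_t)}=0 .
\end{equation}
If $u\neq0$ and the support of $m(0)$ is bounded from above, then $N\geq1$.
\end{thm}

\begin{cor}[Asymptotic stability of a train of peakons]\label{C1}
Let $b=k+1$, $P_1>\dots>P_n>0$, $0<\beta<P_n^k$ and $\gamma>0$. If \eqref{init} holds with $\varepsilon$ small enough and $D$ large enough, then the sum in \eqref{res2} has exactly $n$ terms, and $|p_i-P_i|\leq\gamma$ for $i=1,\dots,n$.
\end{cor}

\subsubsection{Instability}
Since $|u_x|\leq u$ on $X_+$, the $L^\sigma$ and $W^{1,\sigma}$ norms are equivalent there, and $\|u\|_{L^1}$ is the total momentum. The next result shows that, for the non-integrable equations, the energy is the only one of these norms that the flow can control.

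\begin{thm}[Growth of norms]\label{T3}
Let $b>k$ and $1\leq\sigma<\infty$. Assume that $(k,b)\neq(2,3)$ and $(b,\sigma)\neq(k+1,2)$. Then for every $\varepsilon>0$ there is a multipeakon, defined for all $t\geq0$, such that
\[
\|u(0)\|_{L^\sigma}\leq\varepsilon\qquad\hbox{and}\qquad\lim_{t\to+\infty}\|u(t)\|_{L^\sigma}\geq\varepsilon^{-1}.
\]
\end{thm}

For general $b$, call the train $(P_1,\dots,P_n)$ \emph{orbitally stable} if for every $\gamma>0$ there are $\varepsilon,D>0$ such that every weak solution in $Y_+$ satisfying \eqref{init} stays, for as long as it exists, within $H^1$ distance $\gamma$ of the set $\{\sum P_i\varphi(\cdot-\xi_i):\xi\in\R^n\}$.

\begin{cor}[Stability criterion]\label{C2}
Let $k\geq2$, $b\in\R$ and $n\geq1$. A train $P_1>\dots>P_n>0$ is orbitally stable if and only if $b=k+1$.
\end{cor}

In particular, the Novikov equation is the only cubic equation of the family whose peakons are stable.

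\begin{rem}
Theorem \ref{T2} says nothing about the region $z<x<\beta t$. We do not prove that the peakons carry all the energy, nor that their amplitudes are distinct. The perturbations behind Corollary \ref{C2} are small in $H^1$, as in the hypotheses of \cite{Mo,Pa2}; we do not claim that their momentum is small in total variation.
\end{rem}

We follow the general strategy of Martel and Merle \cite{MaMe,MaMeTs}, based on almost monotonicity and a Liouville property, in the form given to it for peakons in \cite{Mo,Pa1,Pa2}. Two of its ingredients are missing here. The first is the Lyapunov functional of \cite{Pa1}, the value of $u$ at the right end of $\supp m$. For two peakons and $b=k+1$ its derivative is $p_1^2E(u_1^{k-1}-Eu_2^{k-1})$ with $E=e^{q_1-q_2}$, and this changes sign when $k\geq3$. We use instead the size of the atom of $m$ at that point, as Molinet did, and give a direct proof that the atom exists.

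The second missing ingredient is the conservation law that prevents a peakon from slowly losing its energy. We replace it by a dynamical estimate (Lemma \ref{L_wake}): the energy that a peakon leaves behind is at most a constant times the energy that it runs into. Near the crest, one quantity grows along characteristics and another one decays at exactly the same rate, and the estimate comes from this balance. Growth along characteristics near a crest was studied in \cite{ChPe}. The closest relative of our estimate is the argument of \cite{ChQi} for $k=1$, which pairs two one-sided moments of $m$ and uses the conservation of $\int m$. By Theorem \ref{T3}, $\int m$ is not even controlled by its initial value when $b=k+1$ and $k\geq3$.

Theorem \ref{T3} is proved with the system \eqref{ode} alone. A Melnikov-type computation produces an inelastic collision of three peakons (for inelastic soliton collisions in another setting, see \cite{MaMe2}). We then arrange $3^n$ peakons so that each of them takes part in $n$ copies of this collision.

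\subsection{Organization of this paper}
Section \ref{S2} contains the basic identities and the Liouville property. In Section \ref{S3} we prove the estimate on the wake of a peakon and deduce that peakons persist. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorem \ref{T2} and Corollary \ref{C1} in Section \ref{S5}. Section \ref{S6} is devoted to Theorem \ref{T3} and Corollary \ref{C2}. Three lemmas are proved in the appendix.

\section{Preliminaries}\label{S2}

Except in Section \ref{S6}, we assume that $b=k+1$ and that all functions satisfy $\|u\|_{H^1}\leq K$ for a fixed $K$. In particular $u\leq K$.

\subsection{One-sided variables}
For $u\in X_+$ set $L:=\frac12(u-u_x)$ and $R:=\frac12(u+u_x)$. We have $(e^xL)_x=\frac12e^xm$ and $(e^{-x}R)_x=-\frac12e^{-x}m$. Since $L,R\in L^2$, it follows that
\begin{equation}\label{mono}
e^xL\ \hbox{ is non-decreasing},\qquad\rho:=e^{-x}R\ \hbox{ is non-increasing},\qquad0\leq L,R\leq u .
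\end{equation}
From $R^2-L^2=uu_x$ we get, for every $x$,
\begin{equation}\label{energy}
\tfrac12\|u\|_{H^1}^2=2\int_\R R^2=u(x)^2+2\int_{-\infty}^xL^2+2\int_x^\infty R^2,\qquad\|u\|^2_{H^1(x,\infty)}=u(x)^2+4\int_x^\infty R^2,
\end{equation}
and from $u_x=2R-u$ we get
\begin{equation}\label{sup}
u(x)\leq e^{y-x}u(y)+\sqrt2\,\|R\|_{L^2(y,x)}\qquad\hbox{for }y\leq x .
\end{equation}
We also define
\[
A(x):=\int_{-\infty}^xe^{y-x}L^2u^{k-2}\big(u-(k-1)u_x\big)dy,\qquad B(x):=\int_x^\infty e^{x-y}R^2u^{k-2}\big(u+(k-1)u_x\big)dy .
\]
The inversion $(t,x)\mapsto(-t,-x)$ exchanges $(L,A)$ and $(R,B)$. A \emph{characteristic} is a solution of $\dot q=u^k(t,q)$, and $q(t,\xi)$ denotes the one with $q(0)=\xi$. For $k=2$, equation \eqref{char} below is familiar from the study of wave breaking \cite{ChGuLiQu}.

\begin{lem}\label{L_id}
Every solution is Lipschitz on $\R^2$ and satisfies $u_t+u^ku_x=A-B$. Along every characteristic, each of the two one-sided limits of $(L,R)$ satisfies
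\begin{equation}\label{char}
\dot R=u^{k-1}LR-B,\qquad\hbox{equivalently}\qquad\dot\rho=-e^{-q}\big(B+u^{k-1}R^2\big).
\end{equation}
In the sense of distributions,
\begin{gather}
(R^2)_t+(u^kR^2+uB)_x=0,\qquad(L^2)_t+(u^kL^2+uA)_x=0,\label{cons}\\
(R^{2k}e^{-kx})_t+(u^kR^{2k}e^{-kx})_x=-2kR^{2k-1}Be^{-kx},\label{balR}\\
(L^{2k}e^{kx})_t+(u^kL^{2k}e^{kx})_x=2kL^{2k-1}Ae^{kx}.\label{balL}
\end{gather}
Finally, with $R=R(x+)$,
\begin{equation}\label{Bbound}
|B(x)|\leq k\int_x^\infty e^{x-y}u^{k-1}R^2dy,\qquad\tfrac2{k+1}R^{k+1}\leq B+u^{k-1}R^2\leq2R\sup_{(x,\infty)}u^{k-1}R,
\end{equation}
and the reflected inequalities hold for $A$ and $L=L(x-)$.
\end{lem}

\begin{proof}
See Section \ref{A1}.
\end{proof}

By \eqref{cons} the $H^1$ norm is conserved, so $u\in C(\R,H^1)$. Integrals of the densities in \eqref{cons}--\eqref{balL} over intervals with $C^1$ endpoints are Lipschitz in $t$. They can be differentiated almost everywhere by the usual formula, with either one-sided limit as boundary value, as one sees by averaging over small shifts of the endpoints.

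\subsection{Compactness and existence}\label{s_compact}
The set $\{v\in X_+:\|v\|_{H^1}\leq K\}$ is compact for weak convergence in $H^1$, which we denote by $\wto$. On this set, weak convergence is metrized by $\dist(v,w):=\sup_xe^{-|x|}|v(x)-w(x)|$. By \eqref{mono} and Helly's theorem, $v_j\wto v$ implies that $L$ and $R$ converge almost everywhere and boundedly. Hence $A$ and $B$ converge locally uniformly.

By the Arzel\`a-Ascoli theorem, every sequence of solutions therefore has a subsequence that converges locally uniformly to a solution $v$, with $u_j(t)\wto v(t)$ for every $t$. We call $v$ a \emph{limit solution}.

Multipeakons are global: their amplitudes are bounded by the energy, $\dot p_i/p_i$ is bounded, and the peaks cannot meet because $u^k$ is Lipschitz. They are dense in $X_+$, as one sees by truncating and discretizing $m$ in $u=\frac12\varphi*m$. Passing to a limit solution, we obtain a solution for every datum in $X_+$.

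\subsection{Leading atoms and the Liouville property}

\begin{defn}
A function $v\in X_+$ has a \emph{leading atom} of size $p>0$ at $x_0$ if $R=0$ on $(x_0,\infty)$ and $R(x_0-)=p$. Equivalently, $\supp m\subset(-\infty,x_0]$ and $m(\{x_0\})=2p$.
\end{defn}

\begin{lem}\label{L_atom}
Let $u$ be a solution and $q$ a characteristic.
\begin{enumerate}
\item[(a)] If $R$ vanishes on $(q(t),\infty)$ at one time, it does so at all times. The same holds for $L$ on $(-\infty,q(t))$. In particular, if $u$ is a peakon at one time, it is a peakon at all times.
\item[(b)] If $u(0)$ has a leading atom at $q(0)$, then $u(t)$ has a leading atom at $q(t)$. Its size $p(t)$ is constant if $u$ is a peakon, and strictly increasing otherwise.
\item[(c)] In the situation of (b), let $p_\pm:=\lim_{t\to\pm\infty}p(t)$. Then $u(t,\cdot+q(t))\wto p_+\varphi$ along a sequence $t\to+\infty$. If $p_->0$, then $u(t,\cdot+q(t))\wto p_-\varphi$ along a sequence $t\to-\infty$.
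\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cons} and \eqref{Bbound}, $|\frac d{dt}\int_q^\infty R^2|=|uB|(t,q)\leq C\int_q^\infty R^2$. Gronwall's lemma and the inversion give (a).

In (b) we have $B(t,q(t))=0$, so \eqref{char} reads $\dot p=u^{k-1}L(q-)\,p$. By \eqref{mono}, $L(x)\leq e^{q-x}L(q-)$ for $x<q$. Hence $L(q-)=0$ only if $u$ is a peakon.

For (c), note that $p\leq K$ and $\dot p\geq p^kL(q-)$. Thus $L(q-)\to0$ along a sequence of times. Along it, $L\to0$ locally to the left of $q$, $R=0$ to the right of $q$, and $u(q)=p+L(q-)\to p_\pm$.
\end{proof}

\begin{lem}[Liouville property]\label{L_liou}
Let $u\neq0$ be a solution and let $q_+(t):=\sup\supp R(t)$ be finite. Assume that, for some $c>0$ and $C_1\geq0$,
\[
q_+(t)\leq q_+(0)+C_1+ct\qquad\hbox{for all }t\leq0 .
\]
Then $u(0)$ has a leading atom of size at least $\epsilon:=\frac12cK^{1-k}e^{-3-C_1}$.
\end{lem}

\begin{proof}
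By Lemma \ref{L_atom}(a), $q_+$ is a characteristic. Suppose that $R(0,q_+(0)-)<\epsilon$. Pick $\xi\in(q_+(0)-1,q_+(0))$ with $R(0,\cdot)<\epsilon$ on $(\xi,\infty)$, and let $\kappa(t)$ be the supremum of $u^{k-1}R$ on $(q(t,\xi),\infty)$.

By \eqref{char} and \eqref{Bbound}, $\dot\rho\geq-2\kappa\rho$ along $q(t,\xi')$ for every $\xi'\in(\xi,q_+(0))$. So, for $t\leq0$ and as long as $\int_t^0\kappa\leq1$,
\[
R(t,q(t,\xi'))\leq e^2\epsilon\,e^{q(t,\xi')-\xi'}\leq\epsilon\,e^{3+C_1+ct}.
\]
This gives $\int_t^0\kappa\leq\frac12$, and by continuity $\int_{-\infty}^0\kappa\leq\frac12$.

Now let $\Delta(t):=e^{kq_+(t)}-e^{kq(t,\xi)}$. Since $(e^xu)_x=2e^xR$,
\[
\dot\Delta=k\Big[(e^xu)^k\Big]_{q(t,\xi)}^{q_+(t)}=2k^2\int_{q(t,\xi)}^{q_+(t)}e^{kx}u^{k-1}R\,dx\leq2k\kappa\Delta .
\]
Hence $e^{kq_+(t)}\geq\Delta(t)\geq e^{-k}\Delta(0)>0$ for all $t\leq0$. This contradicts $q_+(t)\to-\infty$.
\end{proof}

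\section{Persistence of a peakon}\label{S3}

Given a speed $c>0$, we choose $\eta>0$ and $z_0\geq1$ such that
\begin{equation}\label{const}
\eta^k+2kK\eta^{k-1}\leq\tfrac c2,\qquad\eta\leq\tfrac12c^{1/k},\qquad Ke^{-z_0}\leq\tfrac\eta8 .
\end{equation}
We then fix an amplitude $P$ with $P^k\geq4c$. The number $h\in(0,1)$ will be fixed in Lemma \ref{L_wake}. The number $\delta>0$ is always taken small in terms of $k,K,P,\eta,z_0$ and $h$.

\subsection{Modulation}
Let $0\neq\zeta\in C_c^\infty(\R)$ be even and non-increasing on $\R_+$. Then $\int\varphi\zeta'=0$ and $\int\varphi'\zeta'>0$. By the implicit function theorem, every $v$ near $P\varphi$ has a unique small translate that is orthogonal to $\zeta'$.

\begin{defn}
A solution $u$ is \emph{$\delta$-close to $P\varphi$ along $X$} on an interval $I$ if $X\in C^1(I)$ and, for all $t\in I$,
\[
\dist\big(u(t,\cdot+X(t)),P\varphi\big)\leq\delta,\qquad\int u(t,x+X(t))\zeta'(x)\,dx=0 .
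\]
\end{defn}

The curve $X$ can be continued as long as the distance is less than $\delta$. Differentiating the orthogonality condition gives
\[
\dot X=V\big(u(t,\cdot+X)\big),\qquad V(v):=\frac{\int(v^kv_x-A+B)\zeta'}{\int v_x\zeta'} .
\]
The functional $V$ is continuous near $P\varphi$, and $V(p\varphi)=p^k$. So we may assume that $\frac12P^k\leq\dot X\leq2P^k$. If a limit of the profiles $u(t,\cdot+X(t))$ is a peakon, the orthogonality condition forces its crest to be at the origin. We use this without further comment.

\subsection{Almost monotonicity property}
Let $w_0(z):=(1-e^{-z/2})_+$. The energy that a peakon at $X$ is about to meet is measured by
\[
S(t):=\int_{X+h/2}^\infty R^2e^{-(x-X)/2}dx .
\]

\begin{lem}\label{L_mono}
Let $u$ be a solution, and let $d(t)\in[0,+\infty]$.
\begin{enumerate}
\item[(a)] If $\dot Y\geq c$ and $u\leq\eta$ on $[Y,Y+d]$, then $\frac d{dt}\int R^2w_0(x-Y)\,dx\leq Ce^{-d/2}$.
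\item[(b)] There is a non-decreasing weight $w_1$, zero on $(-\infty,h/2]$, positive on $(h/2,\infty)$ and with $w_1(+\infty)=1$, with the following property. If $u$ is $\delta$-close to $P\varphi$ along $X$ and $u\leq\eta$ on $[X+z_0,X+d]$, then
\[
\frac d{dt}\int R^2w_1(x-X)\,dx+\frac1C\,S\leq Ce^{-d/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
See Section \ref{A2}.
\end{proof}

The weights will be removed with the following observation.

\begin{lem}\label{L_weight}
Let $w$ be $w_0$ or $w_1$, let $w>0$ on $(z_1,\infty)$, and let $0\leq R_j\leq K$. Assume that
\[
\limsup_j\int R_j^2w\leq\mathcal E\leq\liminf_j\int_z^\infty R_j^2\qquad\hbox{for every }z.
\]
Then $\int_z^\infty R_j^2\to\mathcal E$ for every $z\geq z_1$.
\end{lem}

\begin{proof}
For all $z'\geq z$ we have $\limsup\int_{-\infty}^zR_j^2w\leq(1-w(z'))\mathcal E$. Letting $z'\to\infty$ shows that $\int_{z_1}^zR_j^2\to0$ for every $z\geq z_1$. Hence $\limsup\int_z^\infty R_j^2=\limsup\int_{z'}^\infty R_j^2\leq\mathcal E/w(z')$, and we let $z'\to\infty$ again.
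\end{proof}

\subsection{The wake of a peakon}
The next lemma is the central estimate of the paper. Its constant does not depend on the length of the time interval.

\begin{lem}[Wake estimate]\label{L_wake}
There exist $h\in(0,1)$ and $C>0$, depending only on $k,K,P$, such that the following holds for $\delta$ small enough. If $u$ is $\delta$-close to $P\varphi$ along $X$ on $[t_0,t_1]$, then
\[
\Big[\int_{-\infty}^{X-h}L^2dx\Big]_{t=t_0}^{t=t_1}\leq C\Big(\epsilon_0+\int_{t_0}^{t_1}S\,dt\Big),
\]
where $\epsilon_0$ is the value at time $t_0$ of $\|R\|^2_{L^{2k}(X,X+h)}+\|L\|^2_{L^{2k}(X-h,X)}+S$.
\end{lem}

\begin{proof}
We use $s=X(t)-X(t_0)\in[0,s_1]$ as time variable, and a prime denotes $d/ds$. Constants $C_0$ depend only on $k,K,P$, while constants $C$ may also depend on $h$. Put $\alpha(s):=\max\{A(t,X-h),0\}$. For $\delta$ small,
\begin{equation}\label{near}
u^k<\dot X\ \hbox{ where }\tfrac h2\leq|x-X|\leq h,\qquad\int_{X-h/2}^XR^{2k}\geq\frac1C,\qquad u(t,X-h)\geq\frac1{C_0} .
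\end{equation}
Moreover $\sup\alpha\to0$ as $\delta\to0$, because $A(-h)=0$ for the function $P\varphi$.

\medskip
\textbf{Step 1: Two differential inequalities.} For a characteristic $q$ in the window $|q-X|\leq h$, set
\[
Z:=\int_q^{X+h}R^{2k}e^{-k(x-X)}dx,\qquad\tau:=\Big(\int_{X-h}^qL^{2k}e^{k(x-X)}dx\Big)^{1/2k}.
\]
By \eqref{Bbound} and H\"older's inequality, $|B|\leq C_0(Z^{1/k}+S)$ on $[q,X+h]$, and $\int_q^{X+h}R^{2k-1}\leq C_0Z^{1-1/2k}$. By \eqref{mono}, $R^2\leq CS$ at $X+h$. So \eqref{balR} gives
\[
Z'\leq kZ+C_0Z^{1+\frac1{2k}}+C_0Z^{1-\frac1{2k}}S+CS^k .
\]
By Young's inequality $Z^{1-1/2k}S\leq S^k+Z^{1+1/(2k-2)}$, and $Z\leq C_0$. Hence $Z'\leq kZ(1+C_0Z^{1/2k})+CS^k$. The quantity $\widehat Z:=Z(1+C_0Z^{1/2k})^{-2k}$ is comparable to $Z$, and $d\widehat Z/dZ=(1+C_0Z^{1/2k})^{-2k-1}$. Therefore
\begin{equation}\label{Z}
\widehat Z'\leq k\widehat Z+CS^k .
\end{equation}

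On $[X-h,q]$ we have $A\leq\alpha+C_0\tau^2$. The boundary term in \eqref{balL} at $X-h$ is non-positive by \eqref{near}. Thus, wherever $\tau>0$,
\[
\tau'\leq-\tfrac12\tau+C_0\tau^2+C_0\alpha .
\]
Since $\tau\leq2K(2h)^{1/2k}$, we can fix $h$ so that $C_0\tau\leq\frac14$. Then $\widehat\tau:=\tau/(1-2C_0\tau)$ lies in $[\tau,2\tau]$ and satisfies
\begin{equation}\label{tau}
\widehat\tau'\leq-\tfrac12\widehat\tau+4C_0\alpha .
\end{equation}
Up to source terms, $Z^{1/k}$ thus grows at most like $e^s$, and $\tau^2$ decays at least like $e^{-s}$.

\medskip
\textbf{Step 2: The source term.} By \eqref{cons}, \eqref{Bbound} and \eqref{near}, $S'\leq CS$. For integers $n\geq0$ let $S_n$ be the supremum of $S$ on $[n,n+1]\cap[0,s_1]$, with $S_n=0$ if $n>s_1$. Then $S_0\leq C\epsilon_0$, and $S_n\leq C\int_{n-1}^nS\,ds$ for $1\leq n\leq s_1$. Therefore
\[
\Sigma:=\epsilon_0+\sum_nS_n\leq C\Big(\epsilon_0+\int_{t_0}^{t_1}S\,dt\Big).
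\]
The function $W(y):=\sum_{n\geq y-1}S_ne^{-n}$ is non-increasing on $\R$. It satisfies $W\leq\Sigma$ and $\int_\R e^yW(y)\,dy\leq e\Sigma$.

\medskip
\textbf{Step 3: Passage through the crest.} Fix $s\in[0,s_1]$ and follow backwards the characteristic that is at $X-h/2$ at time $s$. By \eqref{near} it stays to the right of $X-h/2$. We stop at the time $s_*$ when it reaches $X+h$, or at $s_*=0$ if it does not. By \eqref{near}, $Z(s)\geq1/C$. Integrating \eqref{Z} from $s_*$ to $s$ then gives
\begin{equation}\label{long}
e^{-s}\leq C\big(e^{-s_*}Z(s_*)^{1/k}+W(s_*)\big).
\end{equation}
By \eqref{mono}, $L^2\leq C\tau(s)^2$ at $X-h$. So \eqref{tau} and the Cauchy-Schwarz inequality give
\begin{equation}\label{out}
L^2(t,X-h)\leq Cf(s)+C\int_0^se^{(s'-s)/2}\alpha(s')^2ds',\qquad f(s):=e^{s_*-s}\tau(s_*)^2 .
\end{equation}
There are three cases.
\begin{enumerate}
\item[(i)] The characteristic reaches $X+h$. Then $Z(s_*)=0$, so \eqref{long} gives $e^{-s}\leq CW(y)$ for all $y\leq s_*$. Hence $f(s)\leq C\int_\R e^{y-s}\mathbf 1_{\{e^{-s}\leq CW(y)\}}dy$.
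\item[(ii)] $s_*=0$ and the characteristic starts in $[X,X+h]$. Then $Z(0)^{1/k}\leq\epsilon_0$, so \eqref{long} gives $f(s)\leq Ce^{-s}\mathbf 1_{\{e^{-s}\leq C\Sigma\}}$.
\item[(iii)] $s_*=0$ and the characteristic starts to the left of $X$. Then $f(s)\leq\epsilon_0e^{-s}$.
\end{enumerate}
Since $\int e^{-s}\mathbf 1_{\{e^{-s}\leq\lambda\}}ds=\lambda$, each of the three bounds has integral at most $C\Sigma$ over $s\geq0$. Therefore
\begin{equation}\label{outint}
\int_0^{s_1}L^2(t,X-h)\,ds\leq C\Sigma+C\int_0^{s_1}\alpha^2ds .
\end{equation}

\medskip
\textbf{Step 4: Conclusion.} By \eqref{Bbound}, $A\geq-u^{k-1}L^2$, so $-uA\leq u^kL^2-u\alpha$ at $X-h$. Hence \eqref{cons} gives
\[
\Big(\int_{-\infty}^{X-h}L^2\Big)'=\frac{(\dot X-u^k)L^2-uA}{\dot X}\Big|_{x=X-h}\leq L^2(t,X-h)-\frac{\alpha}{C_0}.
\]
We integrate and use \eqref{outint}. For $\delta$ small, $C\alpha^2\leq\alpha/C_0$, and the lemma follows.
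\end{proof}

\subsection{A peakon does not lose amplitude}

\begin{prop}\label{P_pers}
Let the solutions $u_j$ be $\delta$-close to $P\varphi$ along $X_j$ on closed, possibly unbounded, intervals $I_j$ with left endpoints $t_j$, and let $u_j(t_j,\cdot+X_j(t_j))\wto P\varphi$. Assume the following, all limits being uniform on $I_j$ as $j\to\infty$.
\begin{enumerate}
\item[(H1)] $u_j\leq\eta$ on $[X_j+z_0,Y_j]$. Here either $Y_j\equiv+\infty$, or $Y_j$ is a $C^1$ curve with $Y_j-X_j\to+\infty$. In the second case, either $|\dot Y_j-\dot X_j|\geq c_0>0$ for all $j$, or $\dot Y_j\to P^k$.
\item[(H2)] There is $\mathcal E\geq0$ such that $\int_{X_j+z}^\infty R_j^2\to\mathcal E$ for every $z\geq z_0$.
\end{enumerate}
Let $\Omega_0$ be the set of all subsequential weak limits of $u_j(\tau_j,\cdot+X_j(\tau_j))$ with $\tau_j\in I_j$. Then every element of $\Omega_0$ has a leading atom of size at least $P$.
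\end{prop}

\begin{proof}
The set $\Omega_0$ is compact and contains $P\varphi$. Let $p_*\leq P$ be the smallest number with $p_*\varphi\in\Omega_0$. We pass to subsequences freely.

\medskip
\textbf{Step 1: Every $v_0\in\Omega_0$ other than $p_*\varphi$ has a leading atom of size greater than $p_*$.} Let $v$ be the limit solution of $u_j(\tau_j+t,X_j(\tau_j)+x)$, so that $v(0)=v_0$. If $\tau_j-t_j$ is bounded, then $v$ is a peakon of amplitude $P$ at some time. So $v_0=P\varphi$ and the claim holds.

Otherwise $X_j(\tau_j+t)-X_j(\tau_j)$ converges to a curve $X$ with $\dot X\geq c$, and $v(t,\cdot+X(t))\in\Omega_0$ for all $t\leq0$. By (H2) and the closeness to $P\varphi$, the right end of $\supp R(t)$ lies in $[X(t)-1,X(t)+z_0]$. So Lemma \ref{L_liou} applies at every time $t\leq0$ with $C_1=z_0+1$. It shows that $v(t)$ has a leading atom whose size is bounded from below. By Lemma \ref{L_atom}(c), $p_-\varphi\in\Omega_0$, so $p_-\geq p_*$. The claim now follows from Lemma \ref{L_atom}(b).

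\medskip
\textbf{Step 2: $p_*=P$.} Suppose that $p_*<P$, and take times $\tau_j''$ at which the profiles converge to $p_*\varphi$. Let $c':=\frac12(p_*^k+P^k)$. Since $\dot X_j(t_j)\to P^k$ and $\dot X_j(\tau_j'')\to p_*^k$, there is a last time $\tau_j<\tau_j''$ with $\dot X_j(\tau_j)=c'$. On $[\tau_j,\tau_j'']$ we have $\dot X_j\leq c'$. So in every case of (H1),
\begin{equation}\label{tail}
\int_{\tau_j}^{\tau_j''}e^{-(Y_j-X_j)/2}dt\to0 .
\end{equation}

The limit profile $v_0$ at the times $\tau_j$ satisfies $V(v_0)=c'$, so $v_0\neq p_*\varphi$. By Step 1 its leading atom is larger than $p_*$. Leading atoms do not decrease, so $\tau_j''-\tau_j\to\infty$. By Lemma \ref{L_atom}(c) and a diagonal argument, there are times $\tau_j'\in[\tau_j,\tau_j'']$ at which the profiles converge to $p_+\varphi$, with $p_+>p_*$.

At both ends of $[\tau_j',\tau_j'']$ the limit profile is a peakon. Together with (H2), this shows that at both ends
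\[
\int R_j^2w_1(x-X_j)\to\mathcal E,\qquad\int_{X_j}^\infty R_j^2\to\mathcal E,\qquad\int_{X_j-h}^{X_j}L_j^2\to0 .
\]
Lemma \ref{L_mono}(b) and \eqref{tail} now give $\int_{\tau_j'}^{\tau_j''}S\,dt\to0$. The quantity $\epsilon_0$ at time $\tau_j'$ also tends to zero. By Lemma \ref{L_wake}, $\int_{-\infty}^{X_j}L_j^2$ increases by at most $o(1)$ between $\tau_j'$ and $\tau_j''$. Conservation of energy and \eqref{energy} at $x=X_j$ then give $p_*\geq p_+$, a contradiction.
\end{proof}

\section{Orbital stability of a train of peakons}\label{S4}

We now prove Theorem \ref{T1}. Let $u_j$ be solutions satisfying \eqref{init} with $\varepsilon_j\to0$ and $D_j\to\infty$. It is enough to show that, for large $j$, there are curves $X_j^i$ on $[0,\infty)$ for which both quantities in \eqref{orb} tend to zero uniformly in $t$.

Take $c=P_n^k/4$ in \eqref{const}. Take $\delta$ suitable for all the $P_i$, and so small that the ranges of $V$ on the $n$ neighborhoods are at a positive distance from each other. Fix $0<\gamma_0<\frac12\min\{\delta,\eta\}$. Let $X_j^i$ be the modulation curve that starts near the $i$-th crest. Let $I_j$ be the maximal interval starting at $0$ on which these curves exist, $X_j^i-X_j^{i+1}\geq D_j/2$, and
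\begin{equation}\label{boot}
\Big\|u_j(t)-\sum_iP_i\varphi(\cdot-X_j^i(t))\Big\|_{H^1}\leq\gamma_0 .
\end{equation}
For large $j$, $u_j$ is $\frac34\delta$-close to $P_i\varphi$ along $X_j^i$ on $I_j$, and the gaps increase at a rate at least $c_0>0$. So $I_j$ can only end when equality holds in \eqref{boot}. Moreover, (H1) holds for $X_j^i$ with $Y_j=X_j^{i-1}-z_0$, or with $Y_j=+\infty$ if $i=1$.

We claim that (H2) holds for $X_j^i$ with $\mathcal E_i:=\frac12\sum_{l<i}P_l^2$. Assume this for all indices $l<i$. By Proposition \ref{P_pers}, every limit profile at $X_j^l$ has a leading atom of size at least $P_l$. By \eqref{energy} it therefore has $\int R^2\geq\frac12P_l^2$. Since the gaps tend to infinity, for every $z$ we obtain
\[
\int_{X_j^i+z}^\infty R_j^2\geq\mathcal E_i-o(1)\quad\hbox{uniformly on }I_j .
\]
On the other hand, Lemma \ref{L_mono}(b) and \eqref{init} give $\int R_j^2w_1(x-X_j^i)\leq\mathcal E_i+o(1)$ uniformly on $I_j$. Lemma \ref{L_weight} proves the claim.

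Now let $\tau_j\in I_j$ be arbitrary, and let $v_1,\dots,v_n$ be the limit profiles at the points $X_j^i(\tau_j)$, along a subsequence. By Proposition \ref{P_pers} and \eqref{energy}, $\|v_i\|_{H^1}^2\geq2\|v_i\|_{L^\infty}^2\geq2P_i^2$. By conservation of energy,
\[
\sum_i\|v_i\|_{H^1}^2\leq\lim_j\|u_j(0)\|_{H^1}^2=2\sum_iP_i^2 .
\]
So equality holds throughout, and \eqref{energy} forces $v_i=P_i\varphi$. These weak limits exhaust the norm, so the left-hand side of \eqref{boot} at time $\tau_j$ tends to zero. Also $\dot X_j^i(\tau_j)\to V(P_i\varphi)=P_i^k$. Hence $I_j=[0,\infty)$ for large $j$, and the theorem follows. \qed

\section{Resolution into peakons}\label{S5}

\subsection{Inductive argument}
Fix a solution $u$. We extract the peakons one at a time, starting from the right. Let $(\mathrm H_n)$ be the following statement: there are amplitudes $p_1\geq\dots\geq p_n>0$ and curves $x_1,\dots,x_n$ that satisfy \eqref{res1} and
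\[
\int_{x_i(t)}^\infty R^2\to\frac12\sum_{l<i}p_l^2\qquad\hbox{as }t\to+\infty,\quad i=1,\dots,n.
\]
The statement $(\mathrm H_0)$ is empty. In that case we set $x_0\equiv+\infty$ and ignore all conditions involving $p_0$. Assume $(\mathrm H_n)$, put $\mathcal E:=\frac12\sum_{i\leq n}p_i^2$, and define
\[
G(t,y):=\int_y^\infty R^2dx-\mathcal E,\qquad\widetilde G(t,y):=\int R^2w_0(x-y)\,dx-\mathcal E\ \leq\ G(t,y).
\]
If $n\geq1$, then for every fixed $z\geq0$, as $t\to+\infty$,
\begin{equation}\label{right}
G(t,x_n-z)\to-\tfrac12p_n^2e^{-2z},\qquad\Big\|u-\sum_{i\leq n}p_i\varphi(\cdot-x_i)\Big\|_{H^1(x_n-z,\infty)}\to0 .
\end{equation}
The second limit holds because, by \eqref{energy}, the weak limits exhaust the norm. By \eqref{sup}, \eqref{const} and \eqref{right}, for large $t$ and $y\leq x_n(t)-z_0$,
\begin{equation}\label{gap}
G(t,y)\leq\frac{\eta^2}{32}\quad\Longrightarrow\quad\sup_{[y,\,x_n-z_0]}u\leq u(t,y)+\frac\eta3 .
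\end{equation}

We call $(t_j,y_j)$ a \emph{front sequence} if $t_j\to+\infty$, $x_n(t_j)-y_j\to+\infty$ and $G(t_j,y_j)\to0$. The first two conditions and \eqref{right} imply that $\liminf G(t_j,y_j+z)\geq0$ for every $z$. So, under these two conditions, Lemma \ref{L_weight} gives
\begin{equation}\label{front}
\limsup_j\widetilde G(t_j,y_j)\leq0\quad\Longrightarrow\quad G(t_j,y_j+z)\to0\ \hbox{ for all }z\geq0 .
\end{equation}
Let $\Omega$ be the set of weak limits of $u(t_j,\cdot+y_j)$ along front sequences. It is compact, and its elements satisfy $R=0$ on $(0,\infty)$.

\begin{prop}\label{P_ind}
Assume $(\mathrm H_n)$. If $\limsup_{t\to+\infty}G(t,\beta t)>0$ for some $\beta>0$, then $(\mathrm H_{n+1})$ holds, with the same first $n$ amplitudes and curves.
\end{prop}

\begin{proof}
\textbf{Step 1: Some element of $\Omega$ has a leading atom.} Take $c=\frac14\min\{\beta,p_n^k\}$ in \eqref{const}. Choose a front sequence $(T_j,y_j)$ with $u(T_j,\cdot+y_j)\wto0$. If $n\geq1$, we can take $y_j=x_n(T_j)-j$ with $T_j$ large. If $n=0$, we take $y_j$ large.

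Let $\ell_j(t):=y_j+c(t-T_j)$. By \eqref{gap}, the supremum of $u$ on $[\ell_j,x_n-z_0]$ is less than $\eta$ at time $T_j$. Let $t_j\leq\infty$ be the first later time at which it equals $\eta$. Since $\dot x_n-c\geq c$, Lemma \ref{L_mono}(a) gives
\begin{equation}\label{line}
\sup_{T_j\leq t<t_j}\widetilde G(t,\ell_j(t))\leq o(1)\qquad\hbox{as }j\to\infty.
\end{equation}
For each fixed $j$ we have $\limsup_t\widetilde G(t,\ell_j(t))\geq\limsup_tG(t,\beta t)>0$. So $t_j<\infty$ for large $j$. By \eqref{front}, $(t_j,\ell_j(t_j))$ is a front sequence, and by \eqref{gap}, $u(t_j,\ell_j(t_j))\geq\frac23\eta$.

Let $v$ be a limit solution of $u(t_j+t,\ell_j(t_j)+x)$. Then $0\neq v(0)\in\Omega$. If $t_j-T_j$ were bounded along a subsequence, $v$ would vanish at some time, against conservation of energy. Hence $t_j-T_j\to\infty$. Now \eqref{line} and \eqref{front} show that $v$ satisfies $R=0$ for $x>ct$, $t\leq0$. By Lemma \ref{L_liou}, $v(0)$ has a leading atom.

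\medskip
\textbf{Step 2: The largest leading atom belongs to a peakon.} Let $v_0\in\Omega$ have a leading atom. Shifting its front sequence $(t_j,y_j)$ by a constant, we may assume that the atom is at the origin. Let $v$ be the corresponding limit solution, $q(t)$ the position of its leading atom, and $q_j$ the characteristic of $u$ through $(t_j,y_j)$.

By \eqref{cons}, $\frac d{dt}G(t,q_j(t))=(uB)(t,q_j(t))$. This tends to zero for bounded $t-t_j$, because $B$ vanishes at the leading atom of $v$. So $v(t,\cdot+q(t))\in\Omega$ for every $t$, and Lemma \ref{L_atom}(c) gives $p_+\varphi\in\Omega$.

Let $P$ be the largest number with $P\varphi\in\Omega$. We have shown that $P>0$. By Lemma \ref{L_atom}(b), we have also shown that
\begin{equation}\label{max}
\hbox{every $v_0\in\Omega$ with a leading atom of size at least $P$ is a translate of $P\varphi$.}
\end{equation}

\medskip
\textbf{Step 3: This peakon persists.} Now take $c=\frac14\min\{P^k,p_n^k\}$ in \eqref{const}. Let $(t_j,y_j)$ be a front sequence with limit $P\varphi$, and let $X_j$ be the modulation curve with $X_j(t_j)=y_j+o(1)$. Let $I_j$ be the maximal interval starting at $t_j$ on which
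\begin{equation}\label{boot2}
u\ \hbox{ is $\delta$-close to $P\varphi$ along }X_j\qquad\hbox{and}\qquad G(t,X_j+z_0)\leq\eta^2/32 .
\end{equation}
We check the hypotheses of Proposition \ref{P_pers} with $Y_j=x_n-z_0$.

We have $u(t,X_j)>P/2>\eta$, while $u(t,x_n-z)<P/2$ for every large fixed $z$ and all large $t$. So $X_j$ cannot cross the curve $x_n-z$, and $x_n-X_j\to+\infty$ uniformly on $I_j$. By \eqref{gap}, $u\leq\eta$ on $[X_j+z_0,Y_j]$. If $P=p_n$, then $\dot Y_j\to P^k$. If $P\neq p_n$, then $|\dot Y_j-\dot X_j|$ is bounded from below for $\delta$ small and $j$ large. This proves (H1).

For (H2), let $\tau_j\in I_j$ and $\ell_j(t):=X_j(\tau_j)+z_0+c(t-\tau_j)$. For $t_j\leq t\leq\tau_j$ this line lies to the right of $X_j+z_0$. Fix $z\geq z_0$. Follow the line backwards until it meets the curve $x_n-z$ or reaches the time $t_j$, and call this time $\tau_j'$. In either case $G(\tau_j',\ell_j(\tau_j'))\leq o(1)$, by \eqref{right} or because $\ell_j(t_j)\geq y_j$. Lemma \ref{L_mono}(a) gives
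\[
\widetilde G(\tau_j,X_j(\tau_j)+z_0)\leq o(1)+Ce^{-z/2}.
\]
Since $z$ is arbitrary, \eqref{front} yields (H2). It also shows that $(\tau_j,X_j(\tau_j)+z_0)$ is a front sequence.

By Proposition \ref{P_pers} and \eqref{max}, the only limit profile is $P\varphi$. Therefore, as $j\to\infty$ and uniformly on $I_j$,
\begin{equation}\label{unif}
\dist\big(u(t,\cdot+X_j),P\varphi\big)\to0,\qquad G(t,X_j+z_0)\to0 .
\end{equation}
So neither constraint in \eqref{boot2} is saturated, and $I_j=[t_j,\infty)$ for large $j$.

For two large indices, (H1) and $u(t,X_j)>\eta$ show that the corresponding curves are at distance at most $z_0$. As $\delta$ is small, uniqueness of the modulation makes them coincide. They thus define one curve $x_{n+1}$. With $p_{n+1}:=P$, all the limits in $(\mathrm H_{n+1})$ follow from \eqref{unif} and the continuity of $V$. Finally $p_{n+1}\leq p_n$, because $x_n-x_{n+1}\to+\infty$.
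\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
We first prove \eqref{res2} on $(\beta t,\infty)$. Note that peakons with $p_i^k<\beta$ are negligible there.

Suppose that Proposition \ref{P_ind} applies for every $n$. Then $2\sum p_i^2\leq\|u(0)\|_{H^1}^2$, so $p_n^k<\beta$ for some $n$. The conclusion follows from \eqref{right}.

Suppose instead that the process stops at $n=N$. It is enough to consider small $\beta$. Then both $G(t,\beta t/2)$ and $G(t,\beta t)$ tend to zero, and \eqref{sup} gives $u(t,\beta t)\to0$. By \eqref{energy}, $\|u(t)\|_{H^1(\beta t,\infty)}^2\to2\sum p_i^2$. The weak limits in \eqref{res1} thus exhaust the norm, and the conclusion follows.

On $(-\infty,z)$ we have to show that $u(t)\to0$; for $k=2$ this was proved in \cite{Pa1}. By \eqref{cons} and \eqref{Bbound}, the flux of $L^2+R^2$ is at least $\frac2{k+1}u(L^{k+1}+R^{k+1})\geq u^{k+2}/C$. So $\|u(t)\|_{H^1(-\infty,z)}$ is non-increasing, and $\int_0^\infty\int_z^{z+1}u^{k+2}dxdt<\infty$ for every $z$. Since $u$ is Lipschitz, $u(t)\to0$ locally uniformly. As $|u_x|\leq u$, the limit of $\|u(t)\|_{H^1(-\infty,z)}$ does not depend on $z$. It is at most $\|u(0)\|_{H^1(-\infty,z)}$ for every $z$, so it is zero.

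The last assertion of the theorem follows from \eqref{res2} and the next lemma, since the lemma also gives $q(t,0)\geq\beta t$ for some $\beta>0$. \qed

\begin{lem}\label{L_one}
If $\max\supp m(0)=0$, then $\inf_{t\geq0}u(t,q(t,0))>0$.
\end{lem}

\begin{proof}
See Section \ref{A3}.
\end{proof}

\subsection{Proof of Corollary \ref{C1}}
Decrease $\gamma$ so that $2\gamma<\beta^{1/k}$ and the intervals $[P_i^k-\gamma,P_i^k+\gamma]$ are disjoint and contained in $(\beta,\infty)$. Apply Theorems \ref{T1} and \ref{T2}. Choose a sequence of times tending to $+\infty$ along which every difference $x_l-X_i$ converges in $[-\infty,+\infty]$.

If $p_l^k\geq\beta$, then $p_l>2\gamma$. By \eqref{orb}, $x_l-X_i$ has a finite limit for exactly one $i$, and passing to weak limits gives $|p_l-P_i|\leq\gamma$. Conversely, $X_i(t)\in\mathcal A_t$ for large $t$ and $u(t,X_i)\geq P_i-\gamma$. So by \eqref{res2} each $i$ arises from exactly one such $l$. This correspondence preserves the order. \qed

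\section{Inelastic collisions and instability}\label{S6}

Put $a:=b-k$. Until Section \ref{s_last} we assume that $a>0$. The right-hand side of \eqref{ode} is a polynomial in the $p_i$ and in $E_i:=e^{q_i-q_{i+1}}$.

\subsection{Scattering of multipeakons}
A multipeakon \emph{scatters at $+\infty$} if $E_i\to0$ and the amplitudes converge to limits $0<p_1^+<\dots<p_N^+$ as $t\to+\infty$. The convergence is then exponential, and $q_i-(p_i^+)^kt$ has a limit $\theta_i^+$. We call $(p^+,\theta^+)$ the \emph{outgoing data}. Scattering at $-\infty$ and \emph{incoming data} are defined in the same way, with decreasing limits.

Near a solution with bounded amplitudes and $E_i\leq Ce^{-\kappa|t|}$, the difference $(\delta p,\delta q)$ of two solutions satisfies, as long as it is at most $1$,
\begin{equation}\label{lin}
|\delta\dot p|\leq Ce^{-\kappa|t|}(|\delta p|+|\delta q|),\qquad|\delta\dot q|\leq C|\delta p|+Ce^{-\kappa|t|}|\delta q| .
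\end{equation}
We apply Gronwall's lemma to $C(1+|t|)|\delta p|+|\delta q|$ when moving towards $t=0$, and to $C|\delta p|+|\delta q|/(1+|t|)$ when moving away from $t=0$. Both quantities grow by a bounded factor only. So, on an interval $|t|\leq T$, errors in the data or in the equations are amplified at most by a power of $T$.

\begin{lem}\label{L_scat}
The initial data of $N$-peakons that scatter at $+\infty$ form an open set, on which the convergence is locally uniform. The outgoing data define a homeomorphism of this set onto an open subset of $\R^{2N}$. The same holds at $-\infty$.
\end{lem}

\begin{proof}
Suppose that at some time the amplitudes are near a strictly increasing positive vector and the gaps are large enough. A continuity argument shows that the gaps then grow linearly and that the amplitudes converge exponentially to nearby values. This gives openness, local uniformity and continuity. Two solutions with the same outgoing data are exponentially close as $t\to+\infty$, so they coincide by \eqref{lin}. Invariance of domain completes the proof.
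\end{proof}

For two peakons, with $E=e^{q_1-q_2}$, $u_1=p_1+p_2E$ and $u_2=p_2+p_1E$, the system is
\begin{equation}\label{two}
\dot p_1=-aEp_1p_2u_1^{k-1},\qquad\dot p_2=aEp_1p_2u_2^{k-1},\qquad\dot E=E(u_1^k-u_2^k).
\end{equation}
Here $u_1-u_2=(p_1-p_2)(1-E)$, and the system is invariant under $(p_1,p_2,t)\mapsto(p_2,p_1,-t)$.

\begin{lem}\label{L_two}
Every two-peakon is global and scatters at $\pm\infty$, with the same two amplitudes at both ends. Every pair of distinct amplitudes occurs. The first integral $Q:=(p_1^+)^\sigma+(p_2^+)^\sigma$ extends to an analytic function of $(p_1,p_2,E)\in(0,\infty)^2\times[0,1)$, equal to $p_1^\sigma+p_2^\sigma$ at $E=0$.
\end{lem}

\begin{proof}
While $p_1>p_2$, both amplitudes stay between their initial values and $E$ increases, without reaching $1$. So $p_2-p_1$ increases at a rate bounded from below. Using also the symmetry, we see that every orbit crosses the plane $p_1=p_2$ and is symmetric about it. After the crossing, $E$ decreases and
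\[
\Big|\frac{dp_i}{dE}\Big|\leq\frac{ap_1p_2}{(p_2-p_1)(1-E)} .
\]
From any later time on, the right-hand side is at most $Cp_1$. Hence the amplitudes have distinct positive limits and $E\to0$.

Now divide the vector field \eqref{two} by $E$, and call the new time $s$. The result is a polynomial field which is transverse to $\{E=0\}$ where $p_1\neq p_2$. So all pairs of amplitudes occur, and $Q$ is analytic away from the line $\{p_1=p_2,\ E=0\}$. Near this line, label each orbit by its transverse intersection with $\{p_1=p_2\}$, taken at $s=0$. By symmetry, $E$ and $p_1^\sigma+p_2^\sigma$ are analytic functions of the label and of $s^2$. Moreover $d^2E/ds^2<0$ at $s=0$. So the equation $E=0$ determines $s^2$, and hence $Q$, as an analytic function of the label.
\end{proof}

\subsection{Widely separated collisions}
Consider a family of $N$-peakons indexed by $\Lambda\to\infty$. We say that a peak \emph{has data $(p,\theta)$ at time $\Lambda t$} if its amplitude is $p$ and its position is $p^k\Lambda t+\theta$, up to errors $O(e^{-\kappa\Lambda})$ for some $\kappa>0$. Here $p$ and $\theta$ may depend on $\Lambda$, with $p\to\bar p>0$ and $\theta/\Lambda\to\bar\theta$. The line $x=\bar p^kt+\bar\theta$ is the \emph{track} of the peak.

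\begin{lem}\label{L_glue}
\begin{enumerate}
\item[(a)] The data do not change during a compact interval of $t$ in which no two tracks meet. If the tracks have distinct slopes and do not meet in $[t,\infty)$, then the solution scatters at $+\infty$ with amplitudes $p+o(1)$.
\item[(b)] Consider the group of all peaks whose tracks pass through a point $(t_*,x_*)$. Assume that just before $t_*$ it has the incoming data of a multipeakon $v_\Lambda$. Assume also that, after translation by $\Lambda(t_*,x_*)+o(\Lambda)$, $v_\Lambda$ converges to a multipeakon that scatters at $\pm\infty$. Then the group follows $v_\Lambda$ near $t_*$ up to errors $O(e^{-\kappa\Lambda})$, and just after $t_*$ it has the outgoing data of $v_\Lambda$.
\item[(c)] Suppose that at time $0$ a group coincides with a space translate $v_\Lambda$ of multipeakons converging to one that scatters at $+\infty$, and that the other peaks are at distance at least $\Lambda/C$. Then the conclusion of (b) holds for small $t\geq0$.
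\item[(d)] When exactly two tracks cross, both continue. On each of them $p$ is unchanged, and $\theta$ is shifted by a continuous function of the two amplitudes.
\end{enumerate}
\end{lem}

\begin{proof}
Peaks at distance at least $\Lambda/C$ from each other interact through terms of size $O(e^{-\Lambda/C})$. By a continuity argument this gives (a), the second part as in the proof of Lemma \ref{L_scat}.

In (b) and (c) the group solves its own system \eqref{ode} up to such terms, and it starts within $O(e^{-\kappa\Lambda})$ of $v_\Lambda$. By Lemma \ref{L_scat}, the estimate \eqref{lin} holds near the translate of $v_\Lambda$, uniformly in $\Lambda$. So these errors are amplified by at most a power of $\Lambda$.

In (d), Lemma \ref{L_two} provides a two-peakon with the given incoming amplitudes. Any two phases can be reached by a space-time translation, because the speeds are distinct. The result follows from (b) and Lemmas \ref{L_scat} and \ref{L_two}.
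\end{proof}

\subsection{An inelastic collision}

\begin{prop}\label{P_inel}
Under the hypotheses of Theorem \ref{T3}, there is a three-peakon that scatters at $\pm\infty$ and whose incoming and outgoing amplitudes satisfy $\sum_l(r_l^+)^\sigma>\sum_l(r_l^-)^\sigma$.
\end{prop}

\begin{proof}
By the inversion, it is enough to find one with $\sum(r_l^+)^\sigma\neq\sum(r_l^-)^\sigma$. Suppose that there is none.

\medskip
\textbf{Step 1: A distant third peakon.} Fix a two-peakon $(p_1,p_2,q_1,q_2)$ with asymptotic speeds $c_-<c_+$, and let $c=r^k\in(c_-,c_+)$. At time $0$ add a peak with $p_0=r$ and $q_0=-\Lambda$, and put $E_0=e^{q_0-q_1}$. In each time direction there is exactly one crossing of two tracks. By Lemma \ref{L_glue}, for large $\Lambda$ the solution scatters at $\pm\infty$. Moreover $(p_0,p_1,p_2,E_0,E)$ stays in a fixed compact subset of $(0,\infty)^3\times[0,1)^2$, and $q_2-q_0\geq\Lambda+\kappa|t|-C$ for some $\kappa>0$.

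Consider the function
\[
\mathcal Q:=Q(p_0,p_1,E_0)+Q(p_1,p_2,E)-p_1^\sigma ,
\]
which equals $\sum p_i^\sigma$ when $E_0=E=0$. It is conserved on each of the invariant sets $\{E_0=0\}$ and $\{E=0\}$. So $\dot{\mathcal Q}=E_0E\,\Gamma=e^{q_0-q_2}\Gamma$ with $\Gamma$ analytic. By assumption $\int_\R\dot{\mathcal Q}\,dt=0$. We multiply by $e^\Lambda$ and use dominated convergence. This gives
\begin{equation}\label{mel}
\int_\R e^{ct}H(t)\,dt=0,\qquad H:=e^{-q_2}\,\Gamma(r,p_1,p_2,0,E),
\end{equation}
where $H$ is evaluated along the unperturbed two-peakon.

The function $H$ is the coefficient of $e^{q_0}$ in $\dot{\mathcal Q}$. The new peak adds $p_0e^{q_0-q_i}$ to $u_i$ and subtracts it from $v_i$, for $i=1,2$. Hence \eqref{ode} gives
\[
H=r\Psi-a\sigma r^{\sigma-1}c\,\rho+(\partial_t+c)\big(e^{-q_1}\partial_EQ(r,p_1,0)\big).
\]
Here $\rho:=p_1e^{-q_1}+p_2e^{-q_2}$, and $\Psi$ is the derivative of $Q(p_1,p_2,E)$ in the direction
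\begin{equation}\label{dir}
\delta q_i=ku_i^{k-1}e^{-q_i},\qquad\delta p_i=ap_iu_i^{k-2}\big(u_i-(k-1)v_i\big)e^{-q_i},\qquad i=1,2 .
\end{equation}
Neither $\rho$ nor $\Psi$ depends on $r$.

\medskip
\textbf{Step 2: Varying the speed.} Let $\mathcal D:=(\partial_t+c_-)(\partial_t+c_+)$. For large $|t|$, the amplitudes are analytic functions of $E$, and $E$ solves a scalar analytic equation with a hyperbolic zero at $E=0$. So $p_1$, $p_2$, $E$ and $q_1-c_\mp t$ are analytic functions of $e^{-(c_+-c_-)|t|}$ as $t\to\pm\infty$.

Let $f=e^{-q_1}F(p_1,p_2,E)$ with $F$ analytic. Then $\mathcal D$ removes the first two terms of the expansion of $f$ at each end. Therefore $\int e^{ct}\mathcal Df\,dt$ converges and is holomorphic in the strip
\[
2c_--c_+<\operatorname{Re}c<2c_+-c_- .
\]
Since $H$ and its derivatives are $O(e^{-q_2})$, we may integrate by parts and replace $H$ by $\mathcal DH$ in \eqref{mel}. The last term of $H$ then contributes an exact derivative, whose integral is zero. We obtain
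\begin{equation}\label{laplace}
\int e^{ct}\mathcal D\Psi\,dt=a\sigma c^\nu\int e^{ct}\mathcal D\rho\,dt\quad\hbox{for }c_-<c<c_+,\qquad\nu:=1+\frac{\sigma-2}k>0 .
\end{equation}

Suppose that $c_+>2c_-$, so that the strip contains the origin, and that $\mathcal D\rho\not\equiv0$. Then \eqref{laplace} shows that $c^\nu$ is meromorphic at the origin. So $\nu$ is a positive integer, and $\sigma\geq2$. By injectivity of the Laplace transform,
\begin{equation}\label{point}
\mathcal D\Psi=a\sigma(-\partial_t)^\nu\mathcal D\rho .
\end{equation}

\medskip
\textbf{Step 3: A large and a small peakon.} Take the two-peakon with outgoing amplitudes $(\epsilon,1)$ and zero outgoing phases. For large $t$, the functions $p_1/\epsilon$, $p_2$, $E$, $q_1-\epsilon^kt$ and $q_2-t$ are analytic in $(\epsilon,e^{-(1-\epsilon^k)t})$ near $(0,0)$. We expand to first order in $\epsilon$ at fixed $t$. The coefficients are convergent series in $e^{-t}$, which may be differentiated term by term. We write $\approx$ for equality up to $O(\epsilon^2)+O(\epsilon e^{-(k+2)t})$.

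At $\epsilon=0$ we have $u_1=E$, $E=e^{-t}(1+O(e^{-kt}))$, $\dot q_1=E^k$ and $\dot p_1/p_1=-aE^k$. Next, up to $O(\epsilon^2)+O(\epsilon e^{-(k+1)t})$, the system \eqref{two} gives
\[
p_1E=\epsilon e^{-t},\quad p_2=1-a\epsilon e^{-t},\quad u_2=1+(1-a)\epsilon e^{-t},\quad q_2=t-k(1-a)\epsilon e^{-t}.
\]
Consequently,
\begin{equation}\label{rho}
\rho\approx e^{-t}+\epsilon\Big(1+(k-a-ak)e^{-2t}+\frac{1+a}k\,e^{-kt}\Big).
\end{equation}
The total coefficient of $\epsilon e^{-kt}$ is $(1+a)/k$ if $k\geq3$, and $\frac52(1-a)$ if $k=2$. It is not zero, because $(k,a)\neq(2,1)$. Since $\mathcal D=\partial_t(\partial_t+1)+O(\epsilon^2)$, we have $\mathcal D\rho\not\equiv0$ for small $\epsilon$. So $\nu$ is a positive integer, $\sigma\geq2$, and \eqref{point} holds.

We now compute $\Psi$. The term $(p_1^+)^\sigma$ of $Q$ contributes $O(\epsilon^\sigma)$. From $dp_2/dE=-ap_1/(1-E^k)+O(p_1^2)$ we get $p_2^+=p_2+ap_1E+O(p_1E^{k+1})+O(p_1^2)$. Hence
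\[
\Psi/\sigma\approx\delta p_2+ap_1E\big(\delta p_1/p_1+\delta q_1-\delta q_2\big).
\]
By \eqref{dir}, with $v_1=p_2E$ and $v_2=-p_1E$,
\begin{gather*}
\delta p_2\approx ae^{-t}+a(3k-2-2ak)\epsilon e^{-2t},\qquad p_1E\,\delta q_2\approx k\epsilon e^{-2t},\\
p_1E\big(\delta p_1/p_1+\delta q_1\big)\approx\big(a(2-k)+k\big)\epsilon e^{-kt}.
\end{gather*}
Therefore
\begin{equation}\label{Psi}
\frac\Psi{a\sigma}\approx e^{-t}+\epsilon\Big(2(k-1-ak)e^{-2t}+(k+2a-ak)e^{-kt}\Big).
\end{equation}

Insert \eqref{rho} and \eqref{Psi} in \eqref{point} and compare the coefficients of $\epsilon e^{-kt}$. If $k=2$, we get $4(1-a)=5\cdot2^{\nu-1}(1-a)$, so $a=1$. If $k\geq3$, we get
\[
k-a(k-2)=k^{\nu-1}(1+a).
\]
The left-hand side is less than $k$, so $\nu=1$. Thus $\sigma=2$, and then $a=1$. Both outcomes are excluded by the hypotheses.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $r^\pm$ be given by Proposition \ref{P_inel}, and let $\theta^-$ be the incoming phases of that three-peakon. Fix $\lambda$ with $1<\lambda<\sum(r_l^+)^\sigma/\sum(r_l^-)^\sigma$. For a multipeakon $u$ on $[0,\infty)$ that scatters at $+\infty$, define its \emph{gain} as
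\[
\mathcal G(u):=\lim_{t\to+\infty}\frac{\|u(t)\|_{L^\sigma}^\sigma}{\|u(0)\|_{L^\sigma}^\sigma}=\frac{2\sum_i(p_i^+)^\sigma}{\sigma\|u(0)\|_{L^\sigma}^\sigma}.
\]
Given such an $N$-peakon $u$, we construct a $3N$-peakon with gain at least $\lambda\mathcal G(u)$. Starting from a single peakon, iteration and scaling then prove the theorem.

\medskip
\textbf{Step 1: The tracks.} Let $(p_i,\theta_i)$ be the outgoing data of $u$, and let $c_i:=p_i^k$. Consider the two families of lines
\[
\ell^\pm_{l,i}:\quad x=(r_l^\pm)^k(c_it-1),\qquad l=1,2,3,\quad i=1,\dots,N .
\]
For fixed $l$, the lines $\ell^-_{l,i}$ start from one point at $t=0$. For fixed $i$, the six lines $\ell^\pm_{l,i}$ pass through the point $(1/c_i,0)$.

Suppose that three lines of the same family meet at a point with $t>0$. Then they have $l=1,2,3$, and their indices $i_l$ are such that $c_{i_l}$ is an affine function of $(r_l^\pm)^{-k}$. This is a relation $\sum_l\kappa_lc_{i_l}=0$ with fixed coefficients $\kappa_l\neq0$, and it is non-trivial unless $i_1=i_2=i_3$.

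By Lemma \ref{L_scat} we may perturb $u$, changing its gain as little as we wish, so that none of the non-trivial relations holds and the slopes within each family are distinct. Then no three lines of one family meet in $\{t>0,\ x\neq0\}$.

\medskip
\textbf{Step 2: The solution.} The rescaled solution $r_l^-u((r_l^-)^kt,x)$ has outgoing data $(r_l^-p_i,\theta_i)$. Let $\vartheta_{l,i}$ be constants, to be chosen below. By Lemma \ref{L_scat}, for large $\Lambda$ there are $N$-peakons $u^l_\Lambda$ with outgoing speeds $(r_l^-)^kc_i+\vartheta_{l,i}/\Lambda$ and outgoing phases $\theta_i$, and $u_\Lambda^l(0)\to r_l^-u(0)$. We take the initial datum
\[
U_\Lambda(0,x):=\sum_{l=1}^3u^l_\Lambda\big(0,x+(r_l^-)^k\Lambda\big),\qquad\hbox{so that}\qquad\|U_\Lambda(0)\|_{L^\sigma}^\sigma\to\sum_l(r_l^-)^\sigma\,\|u(0)\|_{L^\sigma}^\sigma .
\]
We follow the solution with Lemma \ref{L_glue}, taking the finitely many meetings of tracks in chronological order. In $\{x<0\}$ the tracks are the lines $\ell^-_{l,i}$, and they only cross in pairs. Just before $\ell^-_{l,i}$ reaches $x=0$, its data $(p,\theta)$ therefore satisfy $p\to r_l^-p_i$ and
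\[
p^k\,\frac\Lambda{c_i}+\theta=\frac{\vartheta_{l,i}}{c_i}+\theta_i+\Delta_{l,i}+o(1).
\]
Here $\Delta_{l,i}$ is the sum of the limiting phase shifts along the track, which does not depend on the constants $\vartheta$. We choose $\vartheta_{l,i}$ so that the right-hand side tends to $\theta_l^-$.

After a time translation by $\Lambda/c_i$, the incoming data of the $i$-th triple now converge to those of the collision of Proposition \ref{P_inel}, scaled by $p_i$. By Lemmas \ref{L_scat} and \ref{L_glue}(b), this triple leaves along the lines $\ell^+_{l,i}$ with amplitudes $r_l^+p_i+o(1)$. The outgoing tracks lie in $\{x>0\}$, so they do not meet the incoming ones, and they only cross each other in pairs.

So $U_\Lambda$ exists for all $t\geq0$ and scatters with amplitudes $r_l^+p_i+o(1)$. Its gain tends to $\mathcal G(u)\sum(r_l^+)^\sigma/\sum(r_l^-)^\sigma>\lambda\mathcal G(u)$. \qed

\subsection{Proof of Corollary \ref{C2}}\label{s_last}
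If $b=k+1$, the train is stable by Theorem \ref{T1}. Indeed, a solution given on a compact time interval extends to a global one by Section \ref{s_compact}.

Let $b>k$ and $b\neq k+1$. Take the multipeakon of Theorem \ref{T3} with $\sigma=2$, and a time $T$ at which its $L^2$ norm exceeds $1/(2\varepsilon)$. Place it far to the left of the train. As all the distances tend to infinity, the pieces evolve independently on $[0,T]$. The initial perturbation has $H^1$ norm at most $\sqrt2\,\varepsilon$, while $\|u(T)\|_{H^1}\geq1/(3\varepsilon)$. So the train is unstable.

Let $b\leq k$, so that $a\leq0$. Take a solution of \eqref{two} with $p_1(0)>p_2(0)$. For $t\geq0$, the functions $p_1$ and $E$ are non-decreasing and $p_2$ is non-increasing. Moreover,
\[
0\leq\dot p_1+\dot p_2=|a|Ep_1p_2(u_1^{k-1}-u_2^{k-1})\leq|a|p_2\dot E,\qquad\dot E\geq Ep_1^{k-1}(p_1-p_2)(1-E).
\]
So the solution is global forwards, $E\to1$, and $p_1+p_2$ has a finite limit. By scaling we may take this limit to be $P_1$. Then $u(t,\cdot+q_1(t))\to P_1\varphi$ in $H^1$.

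By the inversion, data arbitrarily close to $P_1\varphi$ evolve in finite time into a translate of one fixed two-peakon. Add the other $n-1$ peakons far away. At that time the solution has $n+1$ peaks, whose amplitudes and mutual distances are bounded from below. It is therefore at a distance bounded from below from every sum of $n$ peakons. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L_id}}\label{A1}
With $b=k+1$, the part of the right-hand side of \eqref{weak} that comes from $y<x$ is
\[
\frac14\int_{-\infty}^xe^{y-x}u^{k-2}\big(2u^3+(2k-1)uu_x^2-(k-1)u_x^3\big)dy=A+\frac14\int_{-\infty}^xe^{y-x}\big(u^{k+1}+(u^{k+1})_x\big)dy .
\]
This equals $A+\frac14u^{k+1}$. In the same way, the other part equals $-B-\frac14u^{k+1}$. So $u_t+u^ku_x=A-B$. Since $|u_x|\leq u$, we obtain the first bound in \eqref{Bbound}, and $u$ is Lipschitz.

We have
\[
A_x=-A+L^2u^{k-2}(u-(k-1)u_x),\qquad B_x=B-R^2u^{k-2}(u+(k-1)u_x).
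\]
As $u_x$ has locally bounded variation, we may differentiate the equation. This gives $(\partial_t+u^k\partial_x)u_x=2u^{k-1}LR-A-B$, and hence $(\partial_t+u^k\partial_x)R=u^{k-1}LR-B$. The flow of $u^k$ is bi-Lipschitz, so the integrated form of \eqref{char} holds along almost every characteristic. By dominated convergence it holds for the one-sided limits along all of them.

The chain rule now gives
\[
(R^2)_t+(u^kR^2)_x=u^{k-1}R^2(2L+ku_x)-2RB=-(uB)_x .
\]
It also gives \eqref{balR}, because $2L-u+u_x=0$. The identities for $L$ follow by inversion.

Finally, an integration by parts in the Stieltjes sense shows that
\[
B(x)+u^{k-1}R^2(x+)=e^x\int_{(x,\infty)}e^yu^{k-1}(y)\,d(-\rho^2)(y).
\]
The upper bound in \eqref{Bbound} follows from $d(-\rho^2)\leq2\rho(y-)\,d(-\rho)$. For the lower bound, use $u(y)\geq e^y\rho(y-)$ and $\int_{(x,\infty)}\rho(y-)^{k-1}d(-\rho^2)\geq\frac2{k+1}\rho(x+)^{k+1}$. \qed

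\subsection{Proof of Lemma \ref{L_mono}}\label{A2}
Let $w$ be a weight such that $g:=w'\geq0$ and $e^{z/2}g(z)$ is bounded and non-decreasing. By \eqref{cons}, \eqref{Bbound} and Fubini's theorem,
\[
\frac d{dt}\int R^2w(x-Y)\leq\int R^2(y)\Big\{(u^k(y)-\dot Y)g(y-Y)+kKu^{k-1}(y)\int_{-\infty}^ye^{x-y}g(x-Y)\,dx\Big\}dy .
\]
The inner integral is at most $2g(y-Y)$. By \eqref{const}, the expression in braces is therefore at most $-\frac c2g$ wherever $u\leq\eta$. For $y>Y+d$, both this expression and $g$ are $O(e^{-d/2})$. This proves (a).

For (b) take $Y=X$ and $g(z)=\mu\,e^{M\min\{z,z_0\}-z/2}\mathbf 1_{\{z>h/2\}}$, with $\mu$ chosen so that $\int g=1$. It remains to treat $h/2\leq y-X\leq z_0$. There, for $\delta$ small,
\[
\dot X-u^k\geq c_h:=\tfrac12P^k(1-e^{-kh/2}),
\]
and the inner integral is at most $g/M$. With $M=2kK^k/c_h$, the expression in braces is at most $-\frac12c_hg$. Since $\int R^2g(x-X)\geq\mu S$, (b) follows. \qed

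\subsection{Proof of Lemma \ref{L_one}}\label{A3}
Let $s(t):=q(t,0)$ and $U:=u(t,s(t))$. By Lemma \ref{L_atom}, $R$ vanishes to the right of $s(t)$, and we may assume that $m(0)$ has no atom at $0$. We have $\dot s=U^k$ and $\dot U=A\geq-U^{k+1}$, so $e^sU$ is non-decreasing. Hence $s\to\infty$, and we use $s$ as time variable. Set
\[
\Theta(s):=\int_0^s\frac{e^{s'}}{U(s')}\,ds' .
\]
Since $e^sU$ is non-decreasing, $\Theta(s)\geq e^s/(CU(s))$ for $s\geq1$. So it is enough to show that $e^{-s}\Theta$ is bounded.

Call $s_1$ a \emph{record} if $e^{-s}\Theta(s)\leq e^{-s_1}\Theta(s_1)$ for all $s\leq s_1$. We prove that at every large record
\begin{equation}\label{record}
\frac d{ds}\log(e^{-s}\Theta)=\frac{e^s}{U\Theta}-1\leq Ce^{-s/4}.
\end{equation}
This bounds the running maximum of $e^{-s}\Theta$, and so proves the lemma.

Let $\rho_0:=\rho(0,\cdot)$ and $\theta:=e^{s_1/4}/\Theta(s_1)\leq Ce^{-3s_1/4}$. Choose $\xi<0$ with $\rho_0(\xi+)\leq\theta\leq\rho_0(\xi-)$. Then $\xi\to0$ as $s_1\to\infty$. Put $d:=s-q(t,\xi)$.

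We argue on an interval $[0,s]\subset[0,s_1]$ on which $d\leq1$ and $\int d\,ds\leq1$. On $[q(t,\xi),s]$ we have $u=U(1+O(d))$. By \eqref{mono} and \eqref{Bbound}, we also have $|B|\leq CdU^{k-1}R^2$ there. Along the characteristics $q(t,\xi')$, $\xi\leq\xi'<0$, equation \eqref{char} thus gives
\begin{equation}\label{lag}
\frac d{ds}\frac1\rho=\frac{e^s}U\big(1+O(d)\big),\qquad\frac d{ds}\log\big(\rho^{2k}e^{kq}\partial_{\xi'}q\big)=-\frac{2kB}{RU^k}=O(d),
\end{equation}
the second identity for almost every $\xi'$. As $s_1$ is a record, $\theta\,\Theta(s)\leq e^{s-3s_1/4}$. Therefore
\[
\partial_{\xi'}q\leq Ce^{-ks}(\rho_0/\rho)^{2k}\leq Ce^{-ks}\big(1+e^{s-3s_1/4}\big)^{2k}\leq Ce^{-s}.
\]
So $d\leq C|\xi|e^{-s}$. For large $s_1$ this closes the continuity argument on all of $[0,s_1]$.

Because $s_1$ is a record, an integration by parts gives $\int_0^{s_1}e^{-s}d\Theta\leq(1+s_1)e^{-s_1}\Theta(s_1)$. We now integrate the first equation of \eqref{lag} for the left limit along $q(t,\xi)$. At $s=s_1$ we find
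\[
\frac1\rho\leq\frac1\theta+\Theta(s_1)\big(1+C(1+s_1)e^{-s_1}\big)\leq\Theta(s_1)\big(1+Ce^{-s_1/4}\big).
\]
Since $U\geq e^{-d}R=e^{s_1-2d}\rho$, this proves \eqref{record}. \qed

\end{document}
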